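\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\ka}{\Bbbk}
\newcommand{\CG}{\mathfrak{C}}
\newcommand{\AG}{\mathfrak{A}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\VG}{\mathfrak{V}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

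\title{Quotients of Fano threefolds of high index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study quotients of complex Fano threefolds by finite groups of automorphisms. We show that every finite quotient of a smooth intersection of two quadrics in $\Pro^5$ is rational. Every finite quotient of the quadric threefold or of the quintic del Pezzo threefold is stably rational, and it is rational if the group has no composition factor $\AG_5$. These are all the smooth rational Fano threefolds of Picard rank one and index two or three. We also give an example showing that the result fails over $\mathbb{Q}$ and over $\R$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is rationality of quotients of Fano threefolds by finite groups. A variety $X$ is \textit{rational} if it is birational to a projective space, and \textit{stably rational} if $X \times \Pro^m$ is rational for some $m$. The \textit{index} of a smooth Fano threefold $X$ is the largest integer dividing $K_X$ in the Picard group.

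Over $\C$ all finite quotients of rational surfaces are rational, by Castelnuovo's theorem. Over other fields this fails. Trepalin \cite{Tr18} proved that in characteristic zero it remains true for del Pezzo surfaces of degree at least $5$ with a rational point, and he found the groups for which it fails in degree $4$. In dimension three the L\"uroth problem has a negative answer already over $\C$. So it is natural to ask for a complex three-dimensional version of Trepalin's theorem.

Most earlier work concerns $\Pro^3$ and tori. Many quotients of $\Pro^3$ are treated by Prokhorov \cite{Pr10}, \cite{Pr24}. Karzhemanov \cite{Ka14} considered $\C^4 / G$ for primitive groups preserving a quadric surface. Monomial quotients of three-dimensional tori are rational, see \cite{HKY11}. Recently Scavia \cite{Sc26} proved that the quotient of the quadric threefold by $\AG_6$ is rational, and applied this to Noether's problem.

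The smooth Fano threefolds of Picard rank one and index $2$ or $3$ are the quadric and the del Pezzo threefolds $V_d$ with $(-K)^3 = 8d$, where $1 \leqslant d \leqslant 5$ (see \cite{IP99}). Our main result is the following.

\begin{theorem}
\label{main}
Let $X$ be a smooth complex Fano threefold of Picard rank one and index $2$ or $3$ such that $(-K_X)^3 > 24$, and let $G \subset \Aut(X)$ be a finite group. Then $X / G$ is stably rational. If $G$ has no composition factor $\AG_5$ then $X / G$ is rational. In particular, every finite quotient of a smooth intersection of two quadrics in $\Pro^5$ is rational.
\end{theorem}

The bound is sharp for the statement on rationality, because $V_3$, $V_2$ and $V_1$ are not rational themselves (see \cite{CG72}, \cite{Vo88}, \cite{Gr04}). Passing to Sylow subgroups we get a weaker statement with no assumption on the Picard rank.

\begin{corollary}
\label{CH0}
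Let $X$ be a smooth rational complex Fano threefold of index at least $2$, and let $G \subset \Aut(X)$ be a finite group. Then $X / G$ has unirational parametrizations whose degrees have greatest common divisor $1$. In particular, its smooth projective models are universally $\mathrm{CH}_0$-trivial.
\end{corollary}

These results fall short of a full analogue of Trepalin's theorem in two respects. For finitely many conjugacy classes of groups acting on the quadric, and for $\AG_5$ acting on $V_5$, we prove stable rationality only. For $\Pro^3$ and the threefolds of higher Picard rank we prove only Corollary \ref{CH0}.

The cases of the quadric, $V_5$ and $V_4$ are Propositions \ref{Q}, \ref{V5} and \ref{V4}. As in \cite{Tr18}, we first divide by a suitable normal subgroup and then look for a simple equivariant model of the result. Some quotients of $\Pro^3$ appear on the way, in Lemmas \ref{dihedral} and \ref{polyhedral}. They overlap with those of \cite{Pr10}, \cite{Pr24} and \cite{Ka14}, and we include short proofs.

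Section 2 collects facts on linear quotients, monomial actions and fibrations into surfaces. Sections 3, 4 and 5 deal with the quadric, $V_5$ and $V_4$. In Section 6 we construct a $\mathbb{Q}$-rational intersection of two quadrics whose quotient by an involution is not stably $\R$-rational.

\begin{notation}
The ground field is $\C$ unless we say otherwise. We write $X \approx Y$ for birational varieties. The cyclic, alternating and symmetric groups are $\CG_n$, $\AG_n$ and $\SG_n$, and $\VG_4 = \CG_2^2$. A finite subgroup of $\PGL_2 \cong \SO_3$ is \textit{polyhedral} if it is $\AG_4$, $\SG_4$ or $\AG_5$. All other finite subgroups are cyclic or dihedral, and normalize a maximal torus. The $m$-torsion subgroup of a torus $T$ is $T[m]$.
\end{notation}

\section{Preliminaries}

\subsection{Linear quotients}

The next statement is known as the no-name lemma (see \cite[Section 3]{CTS07}).

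\begin{lemma}
\label{noname}
Let a finite group $G$ act faithfully on a variety $Y$. Then over a dense open subset any $G$-linearized vector bundle on $Y$ has a basis of invariant sections.
\end{lemma}

It follows that for a faithful representation $V$ the stable birational class of $V / G$ depends only on $G$. For $G = \SG_5$ this quotient is stably rational by the theorem on symmetric polynomials. For $G = \AG_5$ it is stably rational by Maeda's theorem \cite{Ma89}. The same then holds for $\Pro(V) / G$, if $G$ is one of these two groups.

\subsection{Monomial actions}

An action on a variety is \textit{monomial} if it is birational to an action on $\Gm^n$ by compositions of translations and group automorphisms.

\begin{theorem}[{\cite{HKY11}}]
\label{monomial}
The quotient of a complex threefold by a monomial action of a finite group is rational.
\end{theorem}

\begin{theorem}[{\cite{BS53}}]
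\label{BS}
A finite supersolvable subgroup of a complex linear algebraic group normalizes a maximal torus.
\end{theorem}

Borel and Serre state this for compact Lie groups. Our form follows by passing to a maximal compact subgroup. In particular, any action of a finite supersolvable group on a projective toric variety is monomial.

\subsection{Fibrations into surfaces}

In this subsection $\ka \cong \C(t)$. For a surface $S$ over $\ka$ we put $\overline{S} = S \otimes \overline{\ka}$.

\begin{lemma}
\label{surface}
Let $S$ be a projective surface over $\ka$. Suppose that $\overline{S}$ is toric, or that $\overline{S}$ is the quotient of $\Pro^1 \times \Pro^1$ by a subgroup $N$ of $\VG_4 \times \VG_4 \subset \PGL_2 \times \PGL_2$. Then $S$ is $\ka$-rational.
\end{lemma}

\begin{proof}
Let $\overline{S}$ be toric. A minimal model $Y$ of the minimal resolution of $S$ is a form of a toric surface. It has a $\ka$-point by \cite{GHS03}. Hence $K_Y^2 \geqslant 6$, and $Y$ is $\ka$-rational by Iskovskikh's criterion (see \cite[Subsection 2.1]{Tr18}).

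In the second case we first divide by the intersections of $N$ with the two factors, and obtain $\Pro^1 \times \Pro^1$ again. So we can assume that $N$ is faithful on each factor. If $N$ is cyclic then $\overline{S}$ is toric. If $N \cong \VG_4$ then $\overline{S}$ is a del Pezzo surface of degree $2$ with six $A_1$ points. By \cite[Subsection 2.5]{Tr18} the surface $S$ is then $\ka$-birational to a form of a toric surface.
\end{proof}

We apply the lemma as follows. Let $X \rightarrow \Pro^1$ be a projective $G$-equivariant fibration with geometric generic fibre $F$, and let $N$ be the kernel of the action of $G$ on $\Pro^1$. Then the generic fibre of $X / G \rightarrow \Pro^1 / G$ is a form of $F / N$ over $\ka = \C(\Pro^1 / G)$. If it is $\ka$-rational then $X / G$ is rational.

\begin{lemma}
\label{torus}
Let a two-dimensional torus $T$ act faithfully on a rational threefold $X$. Let a finite group $G \subset \Aut(X)$ normalize $T$, and suppose that its image in $\Aut(T) = \GL_2(\Z)$ is a $2$-group. Then $X / G$ is rational.
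\end{lemma}

\begin{proof}
Put $K = \C(X)^T$ and $\ka = K^G \cong \C(t)$. One has $\C(X) = K(x, y)$, where $x$ and $y$ are semi-invariants of $T$ whose weights form a basis. The group $G$ preserves $K$ and $K^* x^{\Z} y^{\Z}$, and its linear parts form a $2$-group in $\GL_2(\Z)$.

We show that $K(x,y)^G$ is rational over $\ka$ for every faithful action with these properties, where $K$ is any finite Galois extension of $\ka$. We use induction on the order of the kernel $N$ of the action on $K$. We may replace $K$ by a larger Galois extension $K'$, and $G$ by $G \times_{\Gal(K / \ka)} \Gal(K' / \ka)$. This changes neither $N$ nor the field of invariants.

The elements of $N$ with trivial linear part form a normal subgroup of $G$. They multiply $x$ and $y$ by roots of unity, so their field of invariants is generated over $K$ by two monomials. By induction we can therefore assume that $N$ embeds into $\GL_2(\Z)$. In a suitable basis a finite $2$-subgroup of $\GL_2(\Z)$ consists of signed permutation matrices. Then $G$ acts regularly on $\Pro^1_K \times \Pro^1_K$.

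Suppose that $\sigma \in N$ has linear part $-1$. Then $\sigma$ is central in $G$. After enlarging $K$ we have $\sigma(x) = a^2 / x$ and $\sigma(y) = b^2 / y$ with $a, b \in K^*$. The group $G$ permutes the four fibres through the fixed points of $\sigma$. So it acts in the required way on the coordinates
$$
x' = \frac{x - a}{x + a}, \qquad y' = \frac{y - b}{y + b}.
$$
In these coordinates $\sigma$ has trivial linear part, and induction applies.

If there is no such $\sigma$ then $|N| \leqslant 2$. Over $\overline{\ka}$ an involution of $\Pro^1 \times \Pro^1$ either lies in a torus, or interchanges the factors and has quotient $\Pro^2$. So we are done by Lemma \ref{surface}.
\end{proof}

\section{Quadric threefold}

Let $Q \subset \Pro^4$ be a smooth quadric, so that $\Aut(Q) = \SO_5$. The aim of this section is the following proposition.

\begin{proposition}
\label{Q}
For a finite group $G \subset \Aut(Q)$ the quotient $Q / G$ is stably rational. It is rational if $G$ has no composition factor $\AG_5$.
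\end{proposition}

Let $S \subset \C^3$ be the surface $z_1^2 + z_2^2 + z_3^2 = 1$. We regard $\OO_2$ as the group of transformations $s \mapsto c s^{\pm 1}$ of $\Gm$.

\begin{lemma}
\label{product}
For a finite group $G \subset \OO_3 \times \OO_2$ the quotient $(S \times \Gm) / G$ is rational.
\end{lemma}

\begin{proof}
The group $G$ acts on $S$ through $\Gamma \times \{\pm 1\}$, where $\Gamma$ is its image in $\OO_3 / \{\pm 1\} = \SO_3$. The projective closure of $S$ is $\Pro^1 \times \Pro^1$. The group $\Gamma$ acts on it diagonally, and $-1$ interchanges the factors.

Let $A$ be the smallest normal subgroup of $\Gamma$ with supersolvable quotient. It is trivial, $\VG_4$ or $\AG_5$. Finite subgroups of $\OO_2$ are supersolvable. Hence the corresponding subgroup of $G$ is $A \times \{1\}$, and in particular $A \times \{1\} \subset G$.

By \cite[Section 3]{Tr18}, the quotient of $\Pro^1 \times \Pro^1$ by the diagonal $\VG_4$ or $\AG_5$ is birational to a smooth projective toric surface, equivariantly for $(\Gamma / A) \times \{\pm 1\}$. By Theorem \ref{BS} the action of this group is monomial. Thus $G / A$ acts monomially on $(S / A) \times \Gm$, and Theorem \ref{monomial} applies.
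\end{proof}

\begin{corollary}
\label{plane}
If a finite group $G \subset \SO_5$ preserves a nondegenerate plane in $\C^5$ then $Q / G$ is rational.
\end{corollary}

\begin{proof}
Write $Q$ as $uv = z_1^2 + z_2^2 + z_3^2$, where $u$ and $v$ are coordinates on the plane. The map $(z, s) \mapsto (z : s : s^{-1})$ identifies $Q$ birationally with the quotient of $S \times \Gm$ by $(z, s) \mapsto (-z, -s)$. It is equivariant for $\OO_3 \times \OO_2$.
\end{proof}

Below $\PGL_2 \times \PGL_2$ acts on $\PGL_2$ by left and right multiplication. Together with the inversion it generates the group $\mathrm{PO}_4$, which acts on $\Pro^3 \supset \PGL_2$.

\begin{lemma}
\label{dihedral}
Let $G \subset \PGL_2 \times \PGL_2$ be a finite group. Suppose that its first projection $\Gamma$ is polyhedral and its second projection $D$ is not. Then $\PGL_2 / G$ is rational.
\end{lemma}

\begin{proof}
Let $T$ be a maximal torus of the second factor normalized by $D$. Identify $\PGL_2$ with the variety $\SO_3$ of oriented orthonormal frames $(e_1, e_2, e_3)$, so that $T$ rotates $e_1$ and $e_2$. The normalizer of $T$ is $T \rtimes \langle w \rangle$, where $w$ changes the signs of $e_2$ and $e_3$.

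The map $e_3 \colon \SO_3 \rightarrow S$ is a $T$-torsor, and $G$ acts on $S$ with kernel $G \cap T$. Thus the generic fibre of $\SO_3 / G \rightarrow S / G$ is a torsor $P$ under a one-dimensional torus $R$. If $D \subset T$ then $R$ is split. In this case we are done, since $S / G$ is a rational surface.

In general $R$ is split by an extension of degree at most $2$, so the class of $P$ is killed by $2$. Hence $P / R[m] \cong P$ for odd $m$. This gives
\begin{equation}
\label{odd}
\SO_3 / G \approx \SO_3 / (G \cdot T[m]) \quad \text{for all odd } m.
\end{equation}

Let $A \subset \Gamma$ be the subgroup generated by the elements of odd order. It is $\AG_4$ or $\AG_5$. Each element $\gamma \in \Gamma$ of odd order lifts to $(\gamma, t) \in G$ with $t \in T$ of odd order. So by \eqref{odd} we can assume that $A \times \{1\} \subset G$. Then $G$ is generated by the odd part of $G \cap T$ and the preimage of a Sylow $2$-subgroup of $G / A$. Applying \eqref{odd} to this preimage, we can also assume that $G / A$ is a $2$-group.

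If now $D$ is cyclic then it lies in a maximal torus, and this case is settled above. Otherwise $G \cap (\{1\} \times D)$ has index at most $2$ in the dihedral $2$-group $D$, so it contains an involution that is central in $D$. Replace $T$ by the torus containing this involution. Then $D$ still normalizes $T$, and $T[2] \subset G$.

The quotient $\SO_3 / T[2]$ consists of the pairs $(z, \ell)$, where $z \in S$ and $\ell \subset z^{\perp}$ is a non-isotropic line. The element $w$ acts as $(z, \ell) \mapsto (-z, \ell)$. By Lemma \ref{noname} the projection to $S$ has a rational section $\sigma$ equivariant for $\Gamma \times \langle w \rangle$. The map $(z, t) \mapsto \sigma(z) t$ is a birational map from $S \times (T / T[2])$ to $\SO_3 / T[2]$. It turns the action of $G$ into an action through $\OO_3 \times \OO_2$. So Lemma \ref{product} applies.
\end{proof}

\begin{lemma}
\label{A5}
If $G \subset \Aut(Q)$ is isomorphic to $\AG_5$ or $\SG_5$ then $Q / G$ is stably rational.
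\end{lemma}

\begin{proof}
Let $V$ be a faithful representation of $G$, and let $P \subset G$ be a Sylow $2$-subgroup. We claim that there is a $P$-equivariant rational map $V \dashrightarrow Q$.

The group $P$ is $\VG_4$ or dihedral of order $8$. It has four linear characters and at most one other irreducible representation $U$, which has dimension $2$. If a linear character occurs twice in $\C^5$ then $P$ fixes a point of $Q$. If $U$ occurs twice then $Q$ contains the line $\Pro(U)$. Otherwise $\C^5$ is the sum of $U$ and three distinct characters. These characters span a plane that meets $Q$ in a smooth conic, on which the quotient $\VG_4$ of $P$ acts faithfully. This conic is $P$-isomorphic to $\Pro(U)$. An equivariant rational map $V \dashrightarrow \Pro(U)$ exists by Lemma \ref{noname}, and the claim follows.

Thus the generic fibre of $(Q \times V) / G \rightarrow V / G$ is a quadric with a point over the extension $\C(V)^P$, which has odd degree. By Springer's theorem it has a rational point. Lemma \ref{noname} now gives $Q / G \times \A^{\dim V} \approx V / G \times \A^3$.
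\end{proof}

\begin{lemma}
\label{polyhedral}
Let $G \subset \mathrm{PO}_4$ be a finite group, and put $G_0 = G \cap (\PGL_2 \times \PGL_2)$. Suppose that both projections $\Gamma_1$, $\Gamma_2$ of $G_0$ are polyhedral, and that $G_0$ meets both factors nontrivially. Then $\Pro^3 / G$ is stably rational. It is rational if $G$ is solvable.
\end{lemma}

\begin{proof}
Let $G$ be solvable. Then $\VG_4 \times \VG_4$ is a normal subgroup of $G$, and the quotient lies in $\SG_3 \wr \CG_2$. The threefold $\Pro^3 / (\VG_4 \times \VG_4)$ is the Igusa quartic. It is $\SG_6$-equivariantly birational to its dual variety, the Segre cubic (see \cite[Sections 9.4, 10.3]{Dol12}). The subgroup $\SG_3 \wr \CG_2$ of $\SG_6$ fixes a node of the cubic. Projection from this node is an equivariant birational map to $\Pro^3$. On the corresponding vector space the normal subgroup $\CG_3^2$ acts with four distinct characters. So the action is monomial, and Theorem \ref{monomial} applies.

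If $G$ is not solvable then we can assume that $G_0 = \AG_5 \times \Gamma_2$. If $G \ne G_0$ then $G = \AG_5 \wr \CG_2$. This is the image of the reflection group $W(H_4)$, so $\Pro^3 / G$ is a weighted projective space. If $G = G_0$ then $\Pro^3 / G \approx Y / \AG_5$, where $Y = \PGL_2 / \Gamma_2$. There are three cases.

\begin{itemize}
\item Let $\Gamma_2 = \AG_4$. Then $Y$ is open in the invariant quadric in the projective space of binary quartics, and Lemma \ref{A5} applies.

\item Let $\Gamma_2 = \SG_4$. Then $Y$ parametrizes unordered triples of orthogonal non-isotropic lines in $\C^3$. The traceless operators that are diagonal for such a triple form a vector bundle of rank $2$ on $Y$. Its total space is birational to the representation $V$ of traceless symmetric matrices. Hence $Y / \AG_5 \times \A^2 \approx V / \AG_5$.

\item Let $\Gamma_2 = \AG_5$. Then $Y$ is open in the Mukai--Umemura threefold $M$, a smooth prime Fano threefold of genus $12$ (see \cite{MU83}), and $\AG_5$ fixes a point of $Y$. For a faithful representation $V$ the generic fibre of $(M \times V) / \AG_5 \rightarrow V / \AG_5$ is therefore a form of $M$ with a rational point. Such a form is rational by \cite[Theorem 1.1]{KP23}.
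\end{itemize}

In the last two cases $Y / \AG_5$ is stably birational to $V / \AG_5$, and hence it is stably rational.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Q}]
We can assume that $G \subset \SO_5(\R)$. By Corollary \ref{plane} it remains to consider irreducible groups and groups with an invariant real line.

Let $G$ be irreducible over $\R$. Since the dimension is odd, it is irreducible over $\C$. Suppose first that $G$ permutes five lines spanning $\C^5$, with nontrivial kernel $N$. The group $\SO_5$ contains no nontrivial scalars, so the five characters of $N$ are distinct. Their set is closed under inversion. Hence one of them is real, and so all of them are. Thus $N$ consists of sign changes in an orthonormal basis. It is normalized by a $5$-cycle, so $N \cong \CG_2^4$. Then $Q / N$ is the hyperplane $\Pro^3 \subset \Pro^4$ on which the sum of the coordinates vanishes, and $G / N \subset \SG_5$ permutes the coordinates transitively. If $G / N$ is $\AG_5$ or $\SG_5$ then the quotient is stably rational. Otherwise $G / N$ is supersolvable, and the quotient is rational by Theorems \ref{BS} and \ref{monomial}.

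By Brauer's classification \cite{Br67}, the other irreducible subgroups of $\SO_5(\R)$ are $\AG_5$, $\SG_5$, $\AG_6$ and $\SG_6$. The first two are covered by Lemma \ref{A5}. The last two act, up to an automorphism of the group, by permutations on the quadric $\sum x_i = \sum x_i^2 = 0$ in $\Pro^5$. One has $Q / \SG_6 = \Pro(3,4,5,6)$, and $Q / \AG_6$ is rational by \cite[Theorem 1.4]{Sc26}.

Now let $G$ have an invariant real line. Write $Q$ as $x_0^2 = \det Z$, where $Z$ is a $2 \times 2$ matrix. We can regard $G$ as a subgroup of $\OO_4$ fixing $x_0$. One has $Q / \{\pm 1\} = \Pro^3$. Let $\overline{G}$ be the image of $G$ in $\mathrm{PO}_4$, and put $\overline{G}_0 = \overline{G} \cap (\PGL_2 \times \PGL_2)$. Let $\Gamma_i$ be the projections of $\overline{G}_0$, and let $N_i$ be its intersections with the factors.

Suppose that neither $\Gamma_i$ is polyhedral. Choose maximal tori $T_i$ normalized by $\Gamma_i$. If there is an element $g \in \overline{G} \setminus \overline{G}_0$, take $T_2 = g T_1 g^{-1}$. Then $\overline{G}$ normalizes $T_1 \times T_2$, so $G$ normalizes a maximal torus of $\SO_5$. The Weyl group has order $8$, and Lemma \ref{torus} applies.

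So let $\Gamma_1$ be polyhedral. Suppose that $N_1$ is trivial. Then $\overline{G}_0 \cong \Gamma_2$ maps onto $\Gamma_1$, and therefore $\overline{G}_0$ is the graph of an isomorphism $\Gamma_2 \cong \Gamma_1$. If this isomorphism is a conjugation in $\PGL_2$ then $\overline{G}_0$ has a unique fixed point in $\PGL_2$. This point is fixed by $\overline{G}$, and Corollary \ref{plane} applies. If not, then $\overline{G}_0$ is $\AG_5$ in its standard representation of dimension $4$, and $\overline{G}$ is $\AG_5$ or $\SG_5$. Either $G \cong \overline{G}$ and Lemma \ref{A5} applies, or $-1 \in G$ and $Q / G = \Pro^3 / \overline{G}$ is stably rational.

Finally, let $N_1$ be nontrivial. Then it contains $\VG_4$. The commutator of lifts of two generators of $\VG_4$ is $-1$, so $Q / G = \Pro^3 / \overline{G}$. If $\Gamma_2$ is not polyhedral then $\overline{G} = \overline{G}_0$, and Lemma \ref{dihedral} applies. If $\Gamma_2$ is polyhedral then $N_2$ is nontrivial, by the argument of the previous paragraph, and Lemma \ref{polyhedral} applies.
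\end{proof}

\section{Del Pezzo threefold of degree $5$}

The group $\Aut(V_5)$ is $\PGL_2$, and it has an open orbit isomorphic to $\PGL_2 / \SG_4$ (see \cite{MU83}).

\begin{proposition}
\label{V5}
For a finite group $G \subset \Aut(V_5)$ the quotient $V_5 / G$ is stably rational. It is rational if $G \not\cong \AG_5$.
\end{proposition}

\begin{proof}
One has $V_5 / G \approx \Pro^3 / (G \times \SG_4) = Q / \widetilde{G}$, where $\widetilde{G}$ is the preimage of $G \times \SG_4$ in $\OO_4$. The group $\widetilde{G}$ is solvable if $G \not\cong \AG_5$. It remains to apply Proposition \ref{Q}.
\end{proof}

\section{Del Pezzo threefold of degree $4$}

A del Pezzo threefold $X$ of degree $4$ is the base locus in $\Pro^5$ of a pencil
$$
q_{\lambda} = \sum_{i=1}^6 (\lambda - \lambda_i) x_i^2,
$$
where the \textit{roots} $\lambda_1, \ldots, \lambda_6$ are distinct. The group $\Aut(X)$ acts on $\Pro^5$ by monomial matrices. It acts on the $\lambda$-line and preserves the set of roots. The kernel of this action is the group $\Delta \cong \CG_2^5$ of sign changes. We write $\iota_I$ for the element that changes the signs of the $x_i$ with $i \in I$. Complementary sets give the same element. All orbits of $\AG_5$ on $\Pro^1$ have length at least $12$, so $\Aut(X)$ is solvable.

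\begin{proposition}
\label{V4}
For any group $G \subset \Aut(X)$ the quotient $X / G$ is rational.
\end{proposition}

Throughout the section $N = G \cap \Delta$ and $H = G / N \subset \PGL_2$.

\begin{lemma}
\label{faithful}
If $N$ is trivial then $X / G$ is rational.
\end{lemma}

\begin{proof}
Let $g \in G$ be an involution, lifted to a linear involution of $\C^6$. The pencil is spanned by an invariant form $q_+$ and an anti-invariant form $q_-$. The form $q_-$ is a pairing between the eigenspaces of $g$, so its rank is even. All members of the pencil have rank at least $5$. Hence the eigenspaces have dimension $3$, and in suitable coordinates
$$
q_+ = a(x) + b(y), \qquad q_- = x_1 y_1 + x_2 y_2 + x_3 y_3.
$$
The polynomial $\det(q_+ + \mu q_-)$ is even and has simple roots, so $q_+$ is nondegenerate too. Thus $g$ fixes no root. Moreover, the map $(x : y) \mapsto ([x], [y])$ identifies $X / \langle g \rangle$ birationally with the rational threefold $\{q_- = 0\} \subset \Pro^2 \times \Pro^2$.

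A Sylow $2$-subgroup of $G$ acts freely on the six roots, so it has order at most $2$. Hence $G$ has a normal subgroup $C$ of odd order and of index at most $2$. The group $C$ is cyclic and acts freely outside two points of $\Pro^1$, so $|C| \in \{1, 3, 5\}$. We have just settled the case $G \cong \CG_2$. In the other cases we find a $G$-invariant line on $X$. For the trivial group there is nothing to find.

If $|C| = 5$ then $G$ preserves the unique root fixed by $C$, say $\lambda_6$. So $G = C$. This group preserves one of the $16$ lines on the quartic del Pezzo surface $X \cap \{x_6 = 0\}$.

If $|C| = 3$ then a generator permutes the roots in two $3$-cycles. Lift it to a matrix $h$ with $h^3 = 1$. All eigenspaces of $h$ have dimension $2$. The eigenvalues of $h$ on the pencil are two distinct cube roots of unity. For exactly one of the three lifts both of them differ from $1$. For this lift all forms of the pencil vanish on the fixed plane of $h$. The resulting line on $X$ depends only on $C$, so it is $G$-invariant.

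Projection from the line is an equivariant birational map to $\Pro^3$. The group $G$ is supersolvable, so Theorems \ref{BS} and \ref{monomial} apply.
\end{proof}

\begin{lemma}
\label{normal}
Let $A \subset N$ be a minimal normal subgroup of $G$. After renumbering the roots, one of the following holds:
\begin{itemize}
\item $A \cong \CG_2$;
\item $A = \langle \iota_{14}, \iota_{25} \rangle$;
\item $A$ is the group of even sign changes of $x_1, x_2, x_3$;
\item $A$ is the group of even sign changes of $x_1, \ldots, x_5$, and $H = \langle (12345) \rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $A$ is an irreducible representation of $H$ over $\mathbb{F}_2$. So the largest normal $2$-subgroup $O_2(H)$ acts trivially on it. Since $H$ is cyclic, dihedral, $\AG_4$ or $\SG_4$, there is a cyclic subgroup $C \subset H$ of odd order whose image in $H / O_2(H)$ has index at most $2$. Again $|C| \in \{1, 3, 5\}$. The subspace $A^C$ is $H$-invariant. If $A^C = A$ then $A \cong \CG_2$. So let $A^C$ be trivial.

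If $C = \langle (123)(456) \rangle$ then $A$ has order $4$, and its involutions form a $C$-orbit with product $1$. This gives the second and the third cases. If $C = \langle (12345) \rangle$ then $C$ is normal in $H$. So $H$ fixes $\lambda_6$, and $H = C$. The representation $\Delta$ is the sum of $\langle \iota_6 \rangle$ and an irreducible summand of dimension $4$. This gives the last case.
\end{proof}

\begin{lemma}
\label{involution}
If $G$ has a normal subgroup $\langle \iota_I \rangle \cong \CG_2$ then $X / G$ is rational.
\end{lemma}

\begin{proof}
We can assume that $|I| \geqslant 3$. If $I = \{1, \ldots, 5\}$ then $X / \langle \iota_I \rangle$ is the smooth quadric $q_{\lambda_6} = 0$ in $\Pro^4$. Since $G$ is solvable, Proposition \ref{Q} applies.

Let $|I|$ be $3$ or $4$. Write $q_{\lambda} = a_{\lambda}(x) + b_{\lambda}(y)$, where $x$ denotes the coordinates with indices in $I$ and $y$ denotes the others. Put
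\begin{equation}
\label{Z}
Z = \left\{ ([x], [y], \lambda) \mid a_{\lambda}(x) = b_{\lambda}(y) = 0 \right\} \subset \Pro^{|I| - 1} \times \Pro^{5 - |I|} \times \Pro^1.
\end{equation}
A general point of $X$ satisfies $a_{\lambda}(x) = 0$ for exactly one $\lambda$. This gives an equivariant map $X \dashrightarrow Z$. Its general fibre is cut out on the line $\{(sx : ty)\}$ by one equation $s^2 a_{\mu}(x) + t^2 b_{\mu}(y) = 0$ with $\mu \ne \lambda$. So it is an orbit of $\iota_I$, and $X / \langle \iota_I \rangle \approx Z$.

Let $|I| = 3$, and project $Z$ to the $\lambda$-line. The geometric generic fibre is a product of two smooth conics. The kernel of the action on the base is $N / \langle \iota_I \rangle$. It acts on each conic through a group $\VG_4$ of sign changes. So Lemma \ref{surface} applies.

Let $|I| = 4$, and project $Z$ to the line with coordinate $[y]$. The equation $b_{\lambda}(y) = 0$ expresses $\lambda$ through $[y]$. So the kernel of the action on the base lies in $N / \langle \iota_I \rangle$. It acts on the geometric generic fibre, which is a smooth quadric surface $F$, as a group $B$ of sign changes of four coordinates.

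If $B$ consists of even sign changes then it lies in a group $\VG_4$ preserving both rulings of $F$, and Lemma \ref{surface} applies. Otherwise $B$ is generated by its odd elements. Each of them acts on $\Pro^3$ by changing the sign of one coordinate. Then $F / B$ is a hypersurface in a weighted projective space, and its equation expresses one coordinate of weight $2$ through the others. Thus $F / B$ is a weighted projective plane, and Lemma \ref{surface} applies again.
\end{proof}

\begin{lemma}
\label{pairs}
If $A = \langle \iota_{14}, \iota_{25} \rangle$ is a normal subgroup of $G$ then $X / G$ is rational.
\end{lemma}

\begin{proof}
The third involution of $A$ is $\iota_{36}$. So the map
$$
X \dashrightarrow \Pro^1 \times \Pro^1 \times \Pro^1, \qquad x \mapsto \left( (x_1 : x_4), (x_2 : x_5), (x_3 : x_6) \right)
$$
is $G$-equivariant, and the action on the target is monomial. A general fibre is the intersection of two diagonal conics in a plane, and it is one $A$-orbit. Thus $X / A \approx (\Pro^1)^3$, and Theorem \ref{monomial} applies.
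\end{proof}

For $m = 3$ the next lemma is a three-dimensional version of the description in \cite[Section 5]{Tr18} of the quotient of a quartic del Pezzo surface by $\langle \iota_{12}, \iota_{13} \rangle$.

\begin{lemma}
\label{isogeny}
Let $A$ be as in one of the last two cases of Lemma \ref{normal}, so that $A$ is the group of even sign changes of $x_1, \ldots, x_m$ with $m = 3$ or $m = 5$. Then $X / A$ is $G / A$-birational to a smooth intersection of two quadrics in $\Pro^5$.
\end{lemma}

\begin{proof}
For $1 \leqslant i \leqslant m$, with indices taken modulo $m$, put
$$
\xi_i = \frac{x_{i-1} x_{i+1}}{x_i} \quad \text{if } m = 3, \qquad \xi_i = \frac{x_{i-1} x_i x_{i+1}}{x_{i-2} x_{i+2}} \quad \text{if } m = 5.
$$
For $i > m$ put $\xi_i = x_i$. All the $\xi_i$ are $A$-invariant and have degree $1$. For $i \leqslant m$ one has $\xi_{i-1} \xi_{i+1} = x_i^2$, and an odd sign change of $x_1, \ldots, x_m$ sends $\xi_i$ to $-\xi_i$. So on the open torus of $\Pro^5$ the map $x \mapsto \xi$ is the quotient by $A$. The group $G$ permutes the $\xi_i$ up to constant factors.

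The image of $X$ is the base locus of the pencil
$$
\sum_{i \leqslant m} (\lambda - \lambda_i) \xi_{i-1} \xi_{i+1} + \sum_{i > m} (\lambda - \lambda_i) \xi_i^2.
$$
The matrix of the first sum is the weighted adjacency matrix of a cycle of odd length $m$. So the discriminant of this pencil is $2^{1-m} \prod_{i=1}^6 (\lambda - \lambda_i)$. It has six distinct roots, and therefore the base locus is smooth.
\end{proof}

\begin{proof}[Proof of Proposition \ref{V4}]
We use induction on $|G|$. By Lemma \ref{faithful} we can assume that $N$ is nontrivial. Choose a minimal normal subgroup $A \subset N$ of $G$. In the first two cases of Lemma \ref{normal} we apply Lemmas \ref{involution} and \ref{pairs}. In the other two cases Lemma \ref{isogeny} replaces $G$ by the smaller group $G / A$.
\end{proof}

Theorem \ref{main} follows from Propositions \ref{Q}, \ref{V5} and \ref{V4}.

\begin{proof}[Proof of Corollary \ref{CH0}]
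It is enough to show that $X / P$ is rational for each Sylow subgroup $P \subset G$. Indeed, the degrees $[G : P]$ of the maps $X / P \rightarrow X / G$ have greatest common divisor $1$. Each of them annihilates the group of zero-cycles of degree zero on a smooth projective model of $X / G$, over any field extension.

For the quadric, $V_5$ and $V_4$ we use Theorem \ref{main}. The other threefolds are $\Pro^3$, its blowup at a point, $(\Pro^1)^3$ and the flag threefold (see \cite{IP99}). The first three are toric, so Theorems \ref{BS} and \ref{monomial} apply. The automorphism group of the flag threefold is $\PGL_3 \rtimes \CG_2$. If $P$ is a $2$-group then we use Theorem \ref{BS} and Lemma \ref{torus}. Otherwise $P \subset \PGL_3$. Since $X$ is the projectivized tangent bundle of $\Pro^2$, Lemma \ref{noname} gives $X / P \approx \Pro^2 / P \times \Pro^1$.
\end{proof}

\section{Example of a nonrational quotient}

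We now show that Proposition \ref{V4} does not extend to arbitrary fields of characteristic zero, even if $X$ is rational over the ground field and $G$ has order $2$.

\begin{example}
Put $c_i = (-1)^i \binom{5}{i-1}$. Let $X \subset \Pro^5_{\mathbb{Q}}$ be the base locus of the pencil
$$
\sum_{i=1}^6 c_i (\lambda - i) x_i^2.
$$
One has $\sum c_i i^j = 0$ for $0 \leqslant j \leqslant 4$. So $X$ contains the line $x_i = \alpha + \beta i$, and hence $X$ is $\mathbb{Q}$-rational.

Let $G = \langle \iota_{124} \rangle$. Then $X / G$ is birational over $\mathbb{Q}$ to the threefold $Z$ of \eqref{Z}, where
$$
a_{\lambda} = -(\lambda - 1) x_1^2 + 5 (\lambda - 2) x_2^2 + 10 (\lambda - 4) x_4^2,
$$
$$
b_{\lambda} = -10 (\lambda - 3) x_3^2 - 5 (\lambda - 5) x_5^2 + (\lambda - 6) x_6^2.
$$
The threefold $Z$ is the fibre product of two conic bundles over $\Pro^1$, with smooth total spaces and no common critical values. So it is smooth and projective.

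For real $\lambda$ the form $a_{\lambda}$ is definite exactly when $1 < \lambda < 2$, and $b_{\lambda}$ is definite exactly when $5 < \lambda < 6$. The image of $Z(\R)$ in the circle $\Pro^1(\R)$ is the complement of these two intervals. Therefore $Z(\R)$ is disconnected, and $X / G$ is not stably rational over $\R$ or over $\mathbb{Q}$.
\end{example}

\end{document}
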